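# The Pressure of the $O(N)$ Nonlinear Sigma Model in 1+1 Dimensions to All Orders in $1/N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pressure of the $O(N)$ nonlinear sigma model in 1+1 dimensions beyond next-to-leading order in $1/N$. For even $N\ge6$, the thermodynamic Bethe ansatz of the model consists of $N/2$ infinite families of coupled equations. We show that at every temperature it reduces to one equation for one function, in which $N$ is only a parameter. Below a temperature that does not depend on $N$, we prove that the pressure has a $1/N$ expansion to all orders, and we give a cutoff-free recursion for it. Its leading term is the saddle-point pressure. We also obtain the third virial coefficient exactly in $N$.

## I. Introduction

The $O(N)$ nonlinear sigma model in 1+1 dimensions shares asymptotic freedom and dynamical mass generation with QCD, and it is a standard testing ground for thermal field theory. Dine and Fischler [1] found its free energy at large $N$. Andersen, Boer and Warringa [2] calculated the pressure to next-to-leading order in $1/N$. They showed that it is finite, although infrared renormalons make the effective potential ambiguous away from its minimum. We know of no calculation of the higher orders.

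The model also has an exact $S$-matrix [3], and Fendley [4] proposed thermodynamic Bethe ansatz (TBA) equations for even $N$. They contain infinitely many unknown functions for each node of the Dynkin diagram of $O(N)$. Their structure therefore changes with $N$, and they cannot be expanded in $1/N$ as they stand. Balog and Hegedűs [5] extracted the first two virial coefficients and matched them to the large-$N$ result. The Bethe ansatz has been expanded in $1/N$ at zero temperature in an external field, where it is a single linear equation [6].

To our knowledge, finite sets of equations for the pressure are known only for $N=3$ and $N=4$ [7,8]. Gromov, Kazakov and Vieira [8] obtained theirs by solving the Hirota equation with Wronskians. Kazakov and Leurent [9] extended that method to the $SU(N)$ principal chiral field, where the number of unknowns grows with $N$. For $SO(2r)$ spin chains, Ferrando, Frassek and Kazakov [10] and Ekhammar, Shu and Volin [11] wrote transfer matrices as bilinears of Baxter functions. Reference [11] gives the null relations between these functions and suggests an application to the sigma model.

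In this paper, we borrow this bilinear form and add two ingredients. The first is a linear Riemann–Hilbert problem for the thermal Baxter functions. The second is to divide the bilinear by its known zeros, after which the individual Baxter functions are no longer needed. This gives a closed equation, Eq. (13), that is exact in $N$. Our physical input is Fendley's TBA, which rests on the usual assumptions of the Bethe ansatz and which we take to define the pressure.

In Sec. II, we state the TBA and show that its solution is unique. The new equation is presented in Sec. III, and its derivation is completed in Sec. IV. Section V contains the virial expansion and Sec. VI the $1/N$ expansion. We conclude in Sec. VII.

## II. Bethe ansatz

Let $N=2r\ge6$, let $M$ be the mass gap, and define
$$\lambda=\frac{2\pi}{N-2},\qquad z(\theta)=\zeta e^{-\beta M\cosh\theta},\qquad \beta=1/T .$$
The physical value of the fugacity is $\zeta=1$. The notation $k(\omega)*f$ means that $\hat f(\omega)=\int d\theta\,e^{-i\omega\theta}f(\theta)$ is multiplied by $k(\omega)$. Let $I$ be the incidence matrix of $D_r$, $c=2\cosh(\lambda\omega/2)$ and $\mathcal N=(c-I)^{-1}$. The TBA equations, Eqs. (8)–(10) of Ref. [5], are
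$$\ln Y=\ln z+\sum_a\mathcal N_{1a}*\ln(1+Y_{a,1}),\tag{1}$$
$$\ln Y_{a,s}=c^{-1}*\Big[\ln(1+Y_{a,s+1})+\ln(1+Y_{a,s-1})-\sum_bI_{ab}\ln(1+Y_{b,s}^{-1})\Big],\tag{2}$$
$$\mathcal P=\frac{MT}{2\pi}\int d\theta\,\cosh\theta\,L(\theta),\qquad L=\ln(1+Y).\tag{3}$$
Here $a=1,\dots,r$, $s\ge1$ and $Y_{a,0}=\delta_{a1}Y$. The system is truncated by $Y_{a,k}=0$, and the limit $k\to\infty$ is taken. One has [5]
$$\mathcal N_{a1}=p_a\frac{\cosh[(\pi-a\lambda)\omega/2]}{\cosh(\pi\omega/2)}\quad(a\le r-1),\qquad \mathcal N_{r1}=\mathcal N_{r-1,1},\tag{4}$$
where $p_a=1$ for $a\le r-2$ and $p_{r-1}=p_r=1/2$.

In terms of $x_{a,s}=\sum_b\mathcal N_{ab}*\ln(1+Y_{b,s})$, Eq. (2) reads $\ln Y_{a,s}=x_{a,s+1}+x_{a,s-1}-\sum_bI_{ab}x_{b,s}$. The TBA is thus equivalent to
$$x_{a,s}=c^{-1}*\ln\!\Big(e^{x_{a,s+1}+x_{a,s-1}}+e^{\sum_bI_{ab}x_{b,s}}\Big),\qquad x_{a,0}=\mathcal N_{a1}*L,\qquad Y=ze^{x_{1,1}}.\tag{5}$$
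At $\zeta=0$ the solution is constant [5]. As $k\to\infty$, $e^{x_{a,s}}$ tends to positive numbers $Q_{a,s}$ with $Q_{a,0}=1$, $Q_{r,s}=Q_{r-1,s}$ and
$$Q_{1,s}=\frac{s+r-1}{r-1}\prod_{j=1}^{2r-3}\frac{s+j}{j}.\tag{6}$$
Solving Eq. (5) recursively in $a$ shows that $Q_{a,s}^{1/p_a}$ grows like $s^{a(N-1-a)}$ for $a\le r-1$.

We need the limit $k\to\infty$ to be unique and analytic in $\zeta$. Call a configuration *bounded* if $x_{a,s}(\theta)-\ln Q_{a,s}$ is bounded in $a$, $s$ and $\theta$. Linearizing Eq. (5) about such a configuration and adding sources $f$ gives
$$\begin{aligned}\tau_{a,s}&=c^{-1}*\Big[(1-q_{a,s})(\tau_{a,s+1}+\tau_{a,s-1})+q_{a,s}\Big(\sum_bI_{ab}\tau_{b,s}+f_{a,s}\Big)\Big],\\ \tau_{a,0}&=\mathcal N_{a1}*(\rho\,\tau_{1,1}+f_0).\end{aligned}\tag{7}$$
Here $0\le\rho(\theta)\le\rho_0<1$, and each $q_{a,s}(\theta)\in(0,1)$ is bounded away from zero. The kernels of $c^{-1}$ and $\mathcal N_{a1}$ are positive, with integrals $1/2$ and $p_a$.

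Let $e_a\le1$ be the positive eigenvector of $I$, with eigenvalue $2-\nu<2$. Put $U_{a,s}=p_a(1+\epsilon s)+\epsilon_0e_a$, where $0<\epsilon\le\epsilon_0$ and $\rho_0(1+2\epsilon_0)<1$. If $\tau$ is bounded and $\mu=\sup\tau_{a,s}/U_{a,s}$ is positive, the supremum is attained at some $(a,s)$. If $s\ge1$ there, the inequality $\sum_bI_{ab}p_b\le2p_a$ gives $\mu\epsilon_0\nu e_a\le\sup f$. If $s=0$, we get $\mu[1-\rho_0(1+2\epsilon_0)]\le\sup f$. Letting $\epsilon\to0$, we find
$$\sup\tau\le C\max(\sup f,0),\tag{8}$$
where $C$ depends only on $N$ and $\rho_0$. The same holds for the truncated systems, and when the equalities in Eq. (7) are replaced by $\le$.

The difference of two bounded solutions obeys Eq. (7) with $f=0$ and averaged $q$ and $\rho$. Bounded solutions are therefore unique, and likewise subsolutions lie below supersolutions. The truncated constant solution is a subsolution. For large $s_0$, $\ln Q_{a,s+s_0}$ is a supersolution for all $0\le\zeta\le1$, because $Q_{a,s_0}^{1/p_a}\ge1+e^{-\beta M}Q_{1,s_0+1}$. Monotone iteration thus solves each truncated system, and $k\to\infty$ gives the bounded solution.

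Finally, Eq. (8) and truncation show that Eq. (7) has a bounded solution operator. The nonlinear remainder in Eq. (5) is $q_{a,s}$ times an analytic function of order $\tau^2$, uniformly in $s$. By the contraction principle, the solution is analytic in $\zeta$ near $[0,1]$ at every temperature.

## III. Finite temperature

We define
$$\gamma=\frac{\pi-\lambda}2,\quad\eta=\frac{\pi+\lambda}2,\quad\sigma(\omega)=\frac{1-e^{-\lambda|\omega|}}{1+e^{\pi|\omega|}},\quad b(u)=\frac{(u+i\lambda)(u+i\pi)}{u\,(u-i\pi+i\lambda)}.\tag{9}$$
From a function $L=\ln(1+Y)$ we form
$$\Phi(u)=\exp\int\frac{dt}{2\pi i}\frac{L(t)}{t-u},\tag{10}$$
$$y=ze^{\sigma*L},\qquad w=y\,\frac{\Phi(\theta-i0)}{\Phi(\theta-i\lambda)},\qquad\bar w=y\,\frac{\Phi(\theta+i\lambda)}{\Phi(\theta+i0)}.\tag{11}$$
Let $\varphi_v$ solve
$$\varphi_v(u)=1+\int\frac{dt}{2\pi i}\left[\frac{w(t)\,b(t+i\gamma-v)\,\varphi_v(t+i\eta)}{t+i\gamma-u}-\frac{\bar w(t)\,\varphi_v(t-i\eta)}{b(t-i\eta-v)\,(t-i\gamma-u)}\right],\tag{12}$$
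and let $\varphi_\infty$ be the solution with $b=1$. On the lines $\operatorname{Im}u=\pm\eta$, Eq. (12) is a pair of linear Fredholm equations. Our main result is
$$\boxed{\;e^{L(\theta)}-1=N\,y(\theta)\,\varphi_{\theta-i\eta}(\theta+i\eta)\,\varphi_\infty(\theta-i\eta)\;}\tag{13}$$
*For every even $N\ge6$ and every $T>0$, the function $L$ in Eq. (3) is the solution of Eq. (13) that vanishes at $\zeta=0$, continued analytically to $\zeta=1$.*

Equation (13) determines $L$ recursively as a power series in $\zeta$. We first show that this series solves Eq. (5). The coefficients of $L$, $w$ and $\bar w$ are smooth and decay faster than any exponential. Their Cauchy integrals thus have smooth boundary values, and asymptotic series in $1/u$ that are the same in all directions.

Consider functions that are analytic off the lines $\operatorname{Im}u=\pm\gamma$ and obey the gluing conditions
$$\begin{aligned}f(\theta+i\gamma+i0)-f(\theta+i\gamma-i0)&=w(\theta)f(\theta+i\eta),\\ f(\theta-i\gamma-i0)-f(\theta-i\gamma+i0)&=\bar w(\theta)f(\theta-i\eta).\end{aligned}\tag{14}$$
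Let $f_j=u^j+O(1/u)$, $j=0,\dots,N-2$, be the solutions obtained from Eq. (12) with $b=1$ and source $u^j$. Let
$$B(u)\propto u^2\prod_{j=1}^{r-2}(u^2+j^2\lambda^2),\qquad B(i\pi)=1 .$$
Since $\pi=(r-1)\lambda$, we have $B(u+i\lambda)/B(u)=b(u)$ and $B(i\pi+is\lambda)=Q_{1,s}$. In particular, $B(2i\eta)=N$.

We claim that there is a symmetric matrix $A$, a power series in $\zeta$, for which
$$S(u,v)=\sum_{j,k}A_{jk}f_j(u)f_k(v)\tag{15}$$
satisfies
$$Z_k(u)\equiv S(u+ik\lambda,u)=0,\qquad k=0,\dots,r-2,\tag{16}$$
$$S(u,v)=B(u-v)\,\varphi_v(u)\,\varphi_\infty(v),\tag{17}$$
$$\Omega(u)\equiv S\Big(u+\frac{i\pi}2,u-\frac{i\pi}2\Big)=\frac{\Phi(u+i\lambda/2)}{\Phi(u-i\lambda/2)}.\tag{18}$$
At order zero we take $S=B(u-v)$. Assume the claim through order $n-1$.

We begin with Eq. (16). When an argument of $Z_k$ crosses a cut, the jump is $w$ or $\bar w$ times a shifted $Z_{k\pm1}$. For $k=0$ it is a combination of $Z_0$ and $Z_1$. These jumps vanish at order $n$. The one exception occurs for $k=r-2$. Because $2\gamma=(r-2)\lambda$, the two arguments then reach $\theta\pm i\gamma$ together, and the jump is
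$$w\,\Omega(\theta+i\lambda/2+i0)-\bar w\,\Omega(\theta-i\lambda/2-i0).$$
This also vanishes at order $n$, by Eqs. (11) and (18). The $n$th coefficient of each $Z_k$ is therefore a polynomial.

We remove these polynomials by choosing $A$ at order $n$. This lets us add to $S^{(n)}$ any symmetric polynomial of degree at most $N-2$ in each variable. The asymptotic series of $S^{(n)}$ lies in $(uv)^{N-2}\mathbb C[[1/u,1/v]]$. If such a series vanishes at $u=v+\alpha$, it is divisible by $u-v-\alpha$, and the degree in each variable drops by one. Indeed,
$$u-v-\alpha=uv\Big(\frac1v-\frac1u-\frac{\alpha}{uv}\Big),$$
and the bracket can serve as a coordinate in the power series ring.

Suppose that $Z_0,\dots,Z_{k-1}$ have been removed. By symmetry, $S^{(n)}$ is then
$$B_k=\prod_{j=0}^{k-1}\big[(u-v)^2+j^2\lambda^2\big]$$
times a series of degree $N-2-2k$ in each variable. Hence $Z_k$ has degree at most $2(N-2-2k)$. It can be cancelled by adding $B_k$ times a combination of the polynomials $u^jv^l+u^lv^j$ with $j,l\le N-2-2k$. After the step $k=r-2$, $S^{(n)}$ is $B(u-v)$ times a series of degree zero. We add a multiple of $B$ to remove the constant term of that series.

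To obtain Eq. (17), fix a generic $v$. By Eq. (16) and symmetry, $S(u,v)/B(u-v)$ has no poles in $u$, and it is bounded. It obeys Eq. (14) with the weights that appear in Eq. (12), so it equals $\varphi_v(u)$ times its value at $u=\infty$. That value is a combination of the $f_k(v)$ which tends to one as $v\to\infty$, so it is $\varphi_\infty(v)$. By continuity, Eq. (17) holds for all $v$ off the cuts.

It remains to verify Eq. (18). The jumps of $\Omega$ at $\operatorname{Im}u=\pm(\pi-\lambda/2)$ are proportional to $Z_{r-2}$ and vanish. Equations (13) and (17) give $S(\theta+i\eta,\theta-i\eta)=Y/y$, so the other jumps are
$$\begin{aligned}\Omega(\theta+i\lambda/2-i0)-\Omega(\theta+i\lambda/2+i0)&=\bar wY/y,\\ \Omega(\theta-i\lambda/2+i0)-\Omega(\theta-i\lambda/2-i0)&=wY/y.\end{aligned}\tag{19}$$
The right-hand side of Eq. (18) has the same jumps, by Eq. (11) and $\Phi(\theta+i0)/\Phi(\theta-i0)=1+Y$. Both sides tend to one at infinity, so they are equal. This completes the induction.

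## IV. Hirota equations

We now construct the functions $x_{a,s}$. Define
$$\ln g(u)=\int_0^\infty\frac{d\omega}{2\pi}\,e^{i\omega u}\hat L(\omega)\frac{\sinh(\lambda\omega/2)}{\cosh(\pi\omega/2)},\tag{20}$$
which is analytic for $\operatorname{Im}u>-\gamma$, and let $\bar g$ be its reflection in the real axis. Fourier transformation gives
$$g(u+i\pi/2)\,g(u-i\pi/2)\,\Omega(u)=1\quad(\operatorname{Im}u>\lambda/2),\qquad g(\theta+i\eta)\,\bar g(\theta-i\eta)=e^{\sigma*L}.$$

For $1\le a\le r-1$ and $s\ge0$, let
$$D_{a,s}(\theta)=\det_{1\le j,k\le a}\big[g(u_j)\bar g(v_k)S(u_j,v_k)\big],\tag{21}$$
where
$$u_j=\theta+i\lambda\Big(j-\frac{a+1}2\Big)+\frac i2(\pi+s\lambda),\qquad v_j=u_j-i(\pi+s\lambda).$$
We set $D_{0,s}=1$. Jacobi's determinant identity gives
$$D^+_{a,s}D^-_{a,s}=D_{a,s+1}D_{a,s-1}+D_{a+1,s}D_{a-1,s},\qquad 1\le a\le r-2,\tag{22}$$
where $D^\pm=D(\theta\pm i\lambda/2)$.

The function $D_{a,s}$ is analytic for $|\operatorname{Im}\theta|<(s+a)\lambda/2$. In this strip $u_a$ lies above the upper cut and $u_1$ above the lower one. When some $u_j$ with $j<a$ crosses the upper cut, Eq. (14) only adds a multiple of row $j+1$ to row $j$. The columns behave in the same way.

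For $s=0$ the matrix is triangular by Eq. (16), and the product of the diagonal factors $\Omega$ telescopes by Eq. (18). Including $g$ and $\bar g$, we obtain
$$\ln D_{a,0}=\left[e^{-a\lambda|\omega|/2}+e^{-\pi|\omega|/2}\frac{\sinh(a\lambda|\omega|/2)}{\cosh(\pi\omega/2)}\right]*L=\frac1{p_a}\,\mathcal N_{a1}*L .\tag{23}$$
At $\zeta=0$ we have $D_{1,s}=Q_{1,s}$ and $D_{a,0}=1$, so Eq. (22) gives $D_{a,s}=Q_{a,s}^{1/p_a}$.

We define $x_{a,s}=p_a\ln D_{a,s}$ and $x_{r,s}=x_{r-1,s}$. Equation (23) is the second relation in Eq. (5), and Eq. (13) is the third. Equation (22) is the first relation for $a\le r-2$.

For the two remaining nodes, take $s\ge1$ and the points $u_j,v_j$ with $a=r$. Let $V=(f_0,\dots,f_{N-2})$. The $2r$ vectors $g(u_j)V(u_j)$ and $\bar g(v_j)V(v_j)$ have only $2r-1$ components, so their Gram determinant in the form $A$ vanishes. Among the first $r$ vectors, the only nonzero product is that of $j=1$ with $j=r$, and it equals one. The same is true of the last $r$ vectors.

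Eliminating the vectors with $1<j<r$ leaves the matrix
$$\begin{pmatrix}J&\xi\\ \xi^T&J\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
where $\xi$ is a Schur complement. Its entries are ratios of minors, with
$$X\equiv\xi_{11}\xi_{22}=\frac{D^+_{r-1,s}D^-_{r-1,s}}{D_{r-2,s}^2},\qquad X'\equiv\xi_{12}\xi_{21}=\frac{D_{r-1,s+1}D_{r-1,s-1}}{D_{r-2,s}^2}.$$
The vanishing of the determinant gives
$$(1-X-X')^2-4XX'=\prod_{\pm,\pm}\big(1\pm\sqrt X\pm\sqrt{X'}\big)=0.\tag{24}$$
At $\zeta=0$ only the factor $1-\sqrt X+\sqrt{X'}$ vanishes. It therefore vanishes to all orders, and this is Eq. (5) for $a=r-1$ and $a=r$.

Next we check that each coefficient of $x_{a,s}-\ln Q_{a,s}$ is bounded. For fixed $s$ this follows from the asymptotic series of $S$. For large $s$, note that the coefficients of $g(u)\bar g(v)\varphi_v(u)\varphi_\infty(v)$ are bounded and analytic for $\operatorname{Im}u\ge\eta$ and $\operatorname{Im}v\le-\eta$. By Cauchy's estimate, each finite difference of the rows or columns in Eq. (21) gains a factor $1/s$. The coefficients of $D_{a,s}$ are thus $O(s^{a(N-2)-a(a-1)})$, which is the order of $Q_{a,s}^{1/p_a}$. Equation (8) then shows, order by order, that our series is the Taylor series of the TBA solution.

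Finally, we continue in $\zeta$. By Sec. II, the TBA solution $L$ is analytic near $[0,1]$, and so are $w$ and $\bar w$. The kernels in Eq. (12) are Hilbert–Schmidt and vanish at $\zeta=0$. By the analytic Fredholm theorem, the right-hand side of Eq. (13) is meromorphic near $[0,1]$ for each $\theta$. It equals $Y$ near $\zeta=0$, and hence everywhere. Should a Fredholm determinant vanish at an isolated value of $\zeta$, the product in Eq. (13) is understood there as a limit. This proves the main result.

## V. Low-temperature expansion

Let $L_n$ be the term of order $\zeta^n$ in $L$. Inserted in Eq. (3), it gives the $n$th virial term of the pressure. Let $C_a$ and $\bar C_a$ denote the multiplier $e^{-a|\omega|}$ restricted to $\omega>0$ and $\omega<0$, respectively. In this section we omit the symbol $*$.

The function $\Theta_s(\theta)=S\big(\theta+\frac i2(\pi+s\lambda),\theta-\frac i2(\pi+s\lambda)\big)$ tends to $Q_{1,s}$ at infinity. Its four jumps are given by Eq. (14). For real $\theta$ and $s\ge1$, Cauchy's formula yields
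$$\Theta_s=Q_{1,s}+2\operatorname{Re}\Big\{C_{(s+1)\lambda/2}\big[w\,\Theta_{s+1}(\cdot-\tfrac{is\lambda}2)\big]-C_{\pi+(s-1)\lambda/2}\big[\bar w\,\Theta_{s-1}(\cdot-i\pi-\tfrac{is\lambda}2)\big]\Big\},\tag{25}$$
with $\Theta_0=\Omega$ and $Y=y\,\Theta_1$. We need $Q_{1,2}=(N-1)(N+2)/2$ and $Q_{1,3}=N(N-1)(N+4)/6$.

The first two orders are $L_1=Nz$ and
$$L_2=z\,\chi z-\tfrac12N^2z^2,\qquad\chi=N^2\sigma+\chi_0,\qquad\chi_0=Q_{1,2}\,e^{-\lambda|\omega|}-e^{-\pi|\omega|}.\tag{26}$$
The kernel $\chi$ is the sum of the derivatives of the two-body phase shifts, Eq. (18) of Ref. [5]. One more iteration gives
$$\begin{aligned}L_3={}&z\Big[N\sigma L_2+\tfrac12N^3(\sigma z)^2+N(\sigma z)(\chi_0z)+2\operatorname{Re}\big\{C_\lambda[z\,Rz]-NC_\pi[z\,R'z]\big\}\Big]\\&-Nz^2\chi z+\tfrac13N^3z^3,\end{aligned}\tag{27}$$
where
$$\begin{aligned}R&=NQ_{1,2}(\sigma-\bar C_0+\bar C_\lambda)+Q_{1,3}(C_\lambda+\bar C_{2\lambda})-N(C_\pi+\bar C_{\pi+\lambda}),\\ R'&=\sigma-C_0+C_\lambda-\bar C_\pi+\bar C_{\pi+\lambda}.\end{aligned}\tag{28}$$
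Equations (3) and (27) give the third virial coefficient exactly in $N$. The terms of order $N^3$ and $N^2$ cancel, as they must.

## VI. The $1/N$ expansion

Equation (13) is not yet suited to large $N$, since $Y$ grows exponentially with $N$. We therefore use its consequence $\Omega(v+i\pi/2)=\varphi_v(v+i\pi)\varphi_\infty(v)$ and move the contours.

All equations are translation invariant, and $z(\theta+i\alpha)$ is an admissible source for $|\alpha|<\pi/2$. Each order in $\zeta$ is thus analytic for $|\operatorname{Im}\theta|<\pi/2$. We integrate $w$ along $\operatorname{Im}t=-\delta$ and $\bar w$ along $\operatorname{Im}t=\delta$, with $\delta=\pi/8<\gamma$. The unknowns are
$$h(\theta)=\ln\Omega(\theta+i\delta+i\lambda/2)$$
and its mirror image $\bar h(\theta)=\ln\Omega(\theta-i\delta-i\lambda/2)$.

Equation (11) implies the exact relations
$$\frac{\bar w(\theta)}{w(\theta)}=\frac{\Omega(\theta+i\lambda/2+i0)}{\Omega(\theta-i\lambda/2-i0)},\qquad w(\theta)\,\bar w(\theta+i\pi)=\zeta^2,\tag{29}$$
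and hence
$$\ln\frac{\bar w}{z}(\theta+i\delta)=\frac1{1+e^{-\pi\omega}}*h-\frac{e^{-2\delta\omega}}{1+e^{-\pi\omega}}*\bar h .\tag{30}$$
The mirror formula gives $w$. These kernels do not depend on $N$.

To compute $h$ from $w$ and $\bar w$, we put $v=\theta+i\delta-i\gamma$, just above the displaced lower cut. There the factor $(u+i\lambda)/u$ in $b$ is singular as $\lambda\to0$, but it can be removed. The function $(u-v)\varphi_v(u)$ vanishes at $u=v$ and obeys the same gluing conditions as $\varphi_v$, with $b$ replaced by
$$\tilde b(u)=\frac{u+i\pi}{u-i\pi+i\lambda}.$$
Let $F_0$ and $F_1$ solve Eq. (12) with $\tilde b$ in place of $b$, and with sources $1$ and $u-v$. Then
$$e^{h(\theta)}=\frac{\varphi_\infty(v)}{i\pi}\left[F_1(v+i\pi)-F_0(v+i\pi)\frac{F_1(v)}{F_0(v)}\right].\tag{31}$$
Equations (30) and (31), with their mirror images, form a fixed-point equation $h=\Psi_\lambda(h)$. It makes sense for every $\lambda\in[0,\pi/2]$, including $N=\infty$.

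We work with bounded functions of Hölder class $1/2$. Let $\varepsilon$ be the largest norm of $e^{8|\theta|}z(\theta+i\alpha)$ for $|\alpha|\le3\pi/8$ and $|\zeta|\le2$. It is independent of $N$ and vanishes as $T\to0$. The multipliers in Eq. (30) are bounded operators. The weights built from $\tilde b$ are smooth and bounded, since their poles stay at a distance of at least $\pi/4$ from the contours.

By Privalov's theorem, the Cauchy integral of an exponentially decaying Hölder density is Hölder and $O(1/|u|)$, uniformly in the distance from the contour. This decay compensates the linear source of $F_1$. For $\|h\|\le1$ and small $\varepsilon$, the Neumann series therefore converge, and $\Psi_\lambda$ is analytic and $O(\varepsilon)$ uniformly in $\lambda$. By Cauchy's estimate, it is a contraction on the ball of radius $1/2$.

Thus there is a temperature $T_0>0$, independent of $N$, below which the fixed point exists and is analytic for $|\zeta|<2$. For even $N$, its Taylor series is that of the TBA solution.

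The parameter $\lambda$ enters through smooth weights and through the shift $i\lambda$ in the Cauchy kernel. Differentiating the shift amounts to taking a rapidity derivative of the density. The fixed point has rapidity derivatives of all orders, bounded uniformly in $\lambda$, because translating $z$ translates the solution and translations act analytically on $z$. We may therefore differentiate any number of times in $\lambda$, down to $\lambda=0$. Writing $h\sim\sum_n\lambda^nh_n$, we obtain
$$(1-\Psi_0')\,h_n=\frac1{n!}\frac{d^n}{d\lambda^n}\Psi_\lambda\big(h_0+\dots+\lambda^{n-1}h_{n-1}\big)\Big|_{\lambda=0},\qquad n\ge1,\tag{32}$$
where $\Psi_0'$ is the linearization at $h_0$. Each order requires the inversion of the same linear operator.

To extract the pressure, write $\ln\Omega(u)\sim\sum_kc_ku^{-k-1}$. Equation (18) expresses the $c_k$ through moments of $L$. Since $L$ is even, summing them gives
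$$\mathcal P=\frac{MT}{2\sin(\lambda/2)}\sum_{k\ge0}\frac{c_k}{k!}.\tag{33}$$
The series $\sum_ja_ju^{-j}$ with finite norm $\sum_j|a_j|2^j/j!$ form a Banach algebra, in which $1/(u-t)$ has norm at most $2e^{2|t|}$. We expand the dependence of $\varphi_v(v+i\pi)\varphi_\infty(v)$ on $u=v+i\pi/2$ in this algebra. The weights then grow at most like $e^{4|t|}$, so the estimates above still apply, after decreasing $T_0$ if necessary. The sum in Eq. (33) is a bounded linear functional on the algebra. It is thus analytic for $|\zeta|<2$ and smooth in $\lambda\in[0,\pi/2]$.

*Consequently, for $T\le T_0$ the virial series of $\mathcal P/N$ converges uniformly in even $N\ge6$, and for every $K$*
$$\mathcal P=\sum_{n=0}^KN^{1-n}\mathcal P_n(T)+O(N^{-K}),\tag{34}$$
*with coefficients determined by Eqs. (32) and (33).* The order $n=1$ is the one calculated diagrammatically in Ref. [2].

We finally solve the leading order. Applying the estimates to $z(\theta+i\alpha)$ with $|\alpha|\le\pi/4$ shows that $w$ and $\bar w$ are analytic and small for $|\operatorname{Im}\theta|\le\delta$. At $\lambda=0$ the gluing conditions are multiplicative and are solved by exponentials of Cauchy integrals. On either side of the real axis we find
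$$\ln\Omega(u)=\int\frac{dt}{2\pi i\,(t-u)}\ln\frac{1-\bar w(t)}{1-w(t)-2\pi i\,w(t)/(t-u)}+\dots,\tag{35}$$
where the omitted terms are analytic across that axis.

The jump of Eq. (35) is the integral over a circle around $t=u$. Let $n_w=w/(1-w)$ and $n_{\bar w}=\bar w/(1-\bar w)$, and let $t_0$ be the solution of $t_0=u+2\pi i\,n_w(t_0)$ inside the circle. Factoring out this zero gives the jump
$$\ln\frac{1-\bar w(u)}{1-w(u)}+\ln\frac{n_w(t_0)}{n_w(u)}.$$
By Eq. (29) this equals $\ln(\bar w/w)$, so $w(t_0)=\bar w(u)$. Setting $\bar w=\zeta e^{-E}$ and using the second relation in Eq. (29), we obtain
$$E\big(u+i\pi+2\pi i\,n_{\bar w}(u)\big)=-E(u).\tag{36}$$
The function $E-\beta M\cosh u$ is bounded and analytic for $0\le\operatorname{Im}u\le\pi$. This fixes the solution order by order in $\zeta$, because a bounded entire antiperiodic function vanishes.

The solution is $E(G(\theta))=\beta m\cosh\theta$, where
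$$G(\theta)=\theta+\int dt\,n(t)\coth(\theta-t),\qquad n(t)=\frac1{\zeta^{-1}e^{\beta m\cosh t}-1},\tag{37}$$
for $0<\operatorname{Im}\theta<\pi$. Indeed, $G(\theta+i\pi)=G(\theta)+i\pi+2\pi i\,n(\theta)$.

At large $\theta$ we have $G\simeq\theta+j_0+2j_2e^{-2\theta}$, with $j_k=\int dt\,n(t)\cosh kt$. The boundary condition on $E$ then requires $m=Me^{j_0}$, and the next term is
$$E-\beta M\cosh u\simeq-\frac{\beta}{2M}\big(M^2-m^2+2m^2j_2\big)e^{-u}.$$
At $\lambda=0$, $\ln\Omega$ is the Cauchy integral of its jump $-E(\theta)-E(\theta+i\pi)$, so
$$\sum_k\frac{c_k}{k!}=\frac1{2\pi i}\int d\theta\,e^\theta\,[E(\theta)+E(\theta+i\pi)].$$
Integrating $e^u(E-\beta M\cosh u)$ around the strip and using Eq. (33), we arrive at
$$\ln\frac mM=\int d\theta\,n(\theta),\qquad\mathcal P_0=\frac1{8\pi}\Big[M^2-m^2+2m^2\!\int d\theta\,n(\theta)\cosh2\theta\Big].\tag{38}$$
At $\zeta=1$ these are the leading-order gap equation and pressure of Ref. [2], in whose notation $J_1=2j_0$ and $T^2J_0+m^2J_1=2m^2j_2$. The agreement that Ref. [5] found for two virial coefficients therefore holds for all of them.

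## VII. Summary and Conclusions

We have reduced the Bethe ansatz for the pressure of the $O(N)$ nonlinear sigma model to the single equation (13), for every even $N\ge6$ and at every temperature. The equation involves only the physical mass. It needs no cutoff and no off-shell effective potential, so the renormalon ambiguity of Ref. [2] does not arise. From it we derived the $1/N$ expansion to all orders, its leading term in closed form, and the third virial coefficient exactly in $N$.

Three points remain open. Equation (13) is meaningful for all real $N>2$ and always reproduces the two-body phase shifts, but we have derived it only for even $N\ge6$. The estimates behind Eq. (34) hold for $T\le T_0$, and we have not extended them to higher temperatures. Finally, the coefficients $\mathcal P_n$ with $n\ge1$ are given by a recursion rather than in closed form, and we have not compared $\mathcal P_1$ directly with the diagrams of Ref. [2].

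## References

[1] M. Dine and W. Fischler, Phys. Lett. B **105**, 207 (1981).

[2] J. O. Andersen, D. Boer and H. J. Warringa, hep-ph/0309091.

[3] A. B. Zamolodchikov and Al. B. Zamolodchikov, Ann. Phys. **120**, 253 (1979).

[4] P. Fendley, Phys. Rev. Lett. **83**, 4468 (1999); JHEP **05** (2001) 050, hep-th/0101034.

[5] J. Balog and Á. Hegedűs, hep-th/0108071; see also hep-th/0504186.

[6] L. Di Pietro, M. Mariño, G. Sberveglieri and M. Serone, arXiv:2108.02647.

[7] Á. Hegedűs, hep-th/0412125, and references therein; J. Balog and Á. Hegedűs, arXiv:0907.1759.

[8] N. Gromov, V. Kazakov and P. Vieira, arXiv:0812.5091.

[9] V. Kazakov and S. Leurent, arXiv:1007.1770.

[10] G. Ferrando, R. Frassek and V. Kazakov, arXiv:2008.04336.

[11] S. Ekhammar, H. Shu and D. Volin, arXiv:2008.10597.
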